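# Optical Depth and the Thermal Relic Abundance of Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual formula for the abundance of a thermal relic contains a fitted constant and comes with no error bound. I prove that, for any temperature-independent annihilation cross section in the standard radiation era, the exact freeze-out point lies at an annihilation optical depth between $1$ and $\pi/4+1/2$, up to exponentially small terms. I then bound the abundance from both sides by explicit integrals, which differ at relative order $x_{\rm FO}^{-5}$ for $s$- and $p$-wave annihilation, and derive a closed form of the same order. For a constant $s$-wave cross section, a one-line formula is shown to be accurate to two parts per million.

## 1. The Freeze-Out Approximation

The comoving abundance, $Y=n/s$, of a stable particle of mass $m$ that annihilates in pairs obeys

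$$\frac{dY}{dx}=-f(x)\,\big[Y^2-E(x)^2\big], \tag{1}$$

where $x=m/T$, $E\equiv Y_{\rm eq}$ and $f=s\langle\sigma v\rangle\,dt/dx$. Its limit determines the density today, $\Omega h^2=2.74\times10^8\,(m/{\rm GeV})\,Y_\infty$. By the *standard radiation era* I mean radiation domination with constant $g_\star$. In that case $f=\lambda\langle\sigma v\rangle/x^2$, with $\lambda=(\pi g_\star/45)^{1/2}mM_{\rm Pl}$. A non-relativistic species has $E=Ax^{3/2}e^{-x}$, with $A\approx0.145\,g_X/g_\star$.

The conventional solution, as presented in Hooper's lectures [1] (see also [2,3]), is

$$\frac1{Y_\infty}\approx\int_{x_{\rm FO}}^\infty f\,dx,\qquad c(c+2)\,f(x_{\rm FO})E(x_{\rm FO})=1, \tag{2}$$

where $c\sim0.5$ is fitted numerically. Refinements of this prescription agree with numerical solutions at about the percent level [4–6].

Bender and Sarkar [7] treated Eq. 1 by boundary layer theory. The most systematic analysis I know of is that of Morrison, Patel and Ulbricht [8], who match a Bessel function approximation onto the late-time solution. For power-law cross sections they match through first order in $1/x_{\rm FO}$, which fixes $Y_\infty$ through relative order $x_{\rm FO}^{-2}$. For resonances and thresholds they work at leading order. None of these treatments proves a bound on its error.

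The natural variables for obtaining such bounds are

$$\tau=\int_x^\infty fE\,dx=\int_t^\infty n_{\rm eq}\langle\sigma v\rangle\,dt,\qquad J=\int_x^\infty f\,dx=\int_0^\tau\frac{d\tau}{E}. \tag{3}$$

The optical depth $\tau$ is a familiar heuristic for decoupling [2]. It is also the argument of the Bessel functions in Ref. [8], where the constant

$$\tau_*=2e^{-\gamma}=1.1229\ldots \tag{4}$$

already appears ($\gamma$ is Euler's constant). A subscript $*$ will denote evaluation at $\tau_*$. Define the *exact* freeze-out point by $J(\tau_{\rm FO})=1/Y_\infty$. I establish three results:

- **A model independent range.** Up to exponentially small terms, $1\le\tau_{\rm FO}\le\pi/4+1/2$, even with resonances, thresholds and coannihilations (Sec. 3).
- **A two-sided formula.** For any cross section and expansion history in which $E$ does not increase, $1/Y_\infty$ lies between two explicit integrals (Sec. 4).
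- **A closed form.** Its relative error is $O(x_*^{-5})$ for power-law cross sections and $O(x_*^{-4})$ for exponentially suppressed ones (Sec. 4.2).

## 2. Freeze-Out in Terms of Optical Depth

Throughout, $f$ and $E$ are smooth and positive for $x\ge x_i$, $f$ is integrable, $E$ does not increase with $x$, and $Y(x_i)\ge E(x_i)$. The initial optical depth satisfies $\tau_i\ge2$ (for a WIMP it is enormous). Since $d(Y-E)/dx\ge-f(Y+E)(Y-E)$, we have $Y\ge E$ at all later times. We are therefore free to move $x_i$ later.

Let $R=1/Y$ and $\rho=ER\le1$, and let primes denote $d/d\tau$. Eq. 1 becomes

$$R'=ER^2-1/E, \tag{5}$$

and we seek $R_\infty=R(\tau\to0)$. With $\ell=\ln\tau$, and dots denoting $d/d\ell$, define

$$j=\dot J=\frac{\tau}{E},\qquad \kappa=\frac12\frac{d\ln j}{d\ell},\qquad V=\kappa^2-\dot\kappa=\frac14+\tau^2\frac{(\sqrt E)''}{\sqrt E}. \tag{6}$$

Because $E'\ge0$, we have $\kappa\le1/2$, $J$ is concave in $\tau$, and $j\le J$. The standard properties of Bessel and gamma functions used below can be found in Ref. [9].

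### 2.1 A Variational Identity

Take any continuously differentiable $u(\tau)$ with $u(0)=1$, and set $r=u'+\rho u$. Eq. 5 gives $(u^2R)'=(r^2-u^2-u'^2)/E$, and so

$$R_\infty=\int_0^{\tau_i}(u^2+u'^2)\frac{d\tau}{E}-\int_0^{\tau_i}r^2\frac{d\tau}{E}+u_i^2R_i. \tag{7}$$

This is the classical completion of the square for a Riccati equation [10]. Dropping the second integral turns every trial function into an upper limit on $R_\infty$.

### 2.2 A Comparison Principle

Our second tool adapts the variable phase method of scattering theory [11]. Define a running freeze-out point $\tilde\ell$ by $J(\tilde\ell)=J(\ell)+R(\ell)$. Since $(J+R)'=ER^2$,

$$\frac{d\tilde\ell}{d\ell}=\tau^2G(\tilde\ell,\ell)^2,\qquad G(\tilde\ell,\ell)=\frac{J(\tilde\ell)-J(\ell)}{\sqrt{j(\tilde\ell)\,j(\ell)}}. \tag{8}$$

As time passes, $\tilde\ell$ decreases to $\ln\tau_{\rm FO}$. (That $\tau_{\rm FO}$ exists follows from Eq. 12, which relies only on Eq. 7.)

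Both $j^{-1/2}$ and $Jj^{-1/2}$ solve $\ddot y=Vy$. As a function of $\tilde\ell$, $G$ therefore solves the same equation, with value $0$ and slope $1$ at $\tilde\ell=\ell$. Sturm's comparison theorem then gives

$$G\le\frac{\sinh\nu(\tilde\ell-\ell)}{\nu}\ \ \text{if }V\le\nu^2,\qquad G\ge\tilde\ell-\ell\ \ \text{if }V\ge0. \tag{9}$$

First, suppose that $V\le\nu^2$ for $\tau\le\tau_c$, where $0<\nu\le1/2$ and $\tau_c\le\tau_i$. Solutions of Eq. 5 do not cross, so resetting $R(\tau_c)$ to zero can only lower $\tau_{\rm FO}$. By Eqs. 8 and 9, it can only be lowered again by passing to the model $E=\tau^{1-2\nu}$, which has $V=\nu^2$ and $J=\tau^{2\nu}/2\nu$.

That model is solved by

$$R=-\frac{\phi}{E\phi'},\qquad \phi=\tau^\nu\big[I_{-\nu}(\tau)-kI_\nu(\tau)\big],\qquad k=\frac{I_{-\nu}(\tau_c)}{I_\nu(\tau_c)}.$$

Its limit is $R_\infty=4^\nu\Gamma(1+\nu)/[2\nu k\,\Gamma(1-\nu)]$. Hence

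$$\tau_{\rm FO}\ge\tau_\nu\,k^{-1/2\nu}\ge\tau_\nu\,e^{-\delta},\qquad \tau_\nu=2\left[\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\right]^{1/2\nu},\qquad\delta=\frac{\pi}{e^{2\tau_c}-1}. \tag{10}$$

The second inequality uses $k=1+(2/\pi)\sin(\pi\nu)K_\nu/I_\nu$ and $K_\nu/I_\nu\le K_{1/2}/I_{1/2}=\delta$.

Second, suppose that $V\ge0$ and $\kappa\ge0$ everywhere, and choose $\tau_c\ge1$ with $\tau_ce^{1/\tau_c}\le\tau_i$. Since $R\le j/\tau$ and $j$ does not decrease with $\tau$, the difference $d=\tilde\ell-\ell$ is at most $1/\tau_c$ at $\tau_c$. It obeys $\dot d\ge\tau^2d^2-1$. For $\tau\le\tau_c$ it therefore lies below the solution of the corresponding equality that starts from $1/\tau_c$:

$$d\le\frac{K_0+k_0I_0}{\tau(K_1-k_0I_1)},\qquad k_0=\frac{K_1-K_0}{I_0+I_1}\bigg|_{\tau_c}.$$

As $\tau\to0$, the right side approaches $\ln(\tau_*/\tau)+k_0$. Since $K_1\le2K_0$ for $\tau_c\ge1$, we have $k_0\le K_0/I_0\le\delta$, and thus

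$$\tau_{\rm FO}\le\tau_*e^{\delta}. \tag{11}$$

## 3. Model Independent Limits on the Freeze-Out Point

For $0\le\theta<\pi/4$, let $\tau_1=\pi/4-\theta$ and insert into Eq. 7 the trial function

$$u=\frac{\cos(\tau+\theta)}{\cos\theta}\ \ (\tau\le\tau_1),\qquad u=\frac{e^{-(\tau-\tau_1)}}{\sqrt2\cos\theta}\ \ (\tau\ge\tau_1).$$

Continue $E$ as a constant beyond $\tau_i$. The boundary term is then at most $\int_{\tau_i}^\infty(u^2+u'^2)\,d\tau/E$.

The weight $\cos^2\theta\,(u^2+u'^2)$ lies between $0$ and $1$, and its integral over $(0,\infty)$ is $\tau_1+1/2$. Because $1/E$ does not increase with $\tau$, moving all of this weight into $[0,\tau_1+1/2]$ can only increase its integral against $1/E$ (Steffensen's inequality). Therefore

$$R_\infty\le\sec^2\theta\;J\!\left(\tfrac\pi4+\tfrac12-\theta\right). \tag{12}$$

Now assume also that $\sqrt E$ is concave in $\tau$, a condition verified in Sec. 3.1. By Eq. 6 this means $V\le1/4$. Eq. 10 then applies with $\nu=1/2$ and $\tau_c=\tau_i$, for which $\tau_\nu=1$ and $k=\coth\tau_i$. Together with Eq. 12 at $\theta=0$, this yields

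$$\boxed{\;\tanh\tau_i\le\tau_{\rm FO}\le\frac\pi4+\frac12=1.2853\ldots\;} \tag{13}$$

Alternatively, take $\theta_*=\pi/4+1/2-\tau_*$ in Eq. 12, and use the concavity of $J$ for the other side. This gives $\cos^2\theta_*\le Y_\infty J_*\le\tau_*\coth\tau_i$. For $\tau_i\ge6$,

$$\boxed{\;0.973\le Y_\infty J_*\le1.123.\;} \tag{14}$$

These limits cannot be improved under the stated conditions on $E$. A constant $E$ with $Y=E$ has $\tau_{\rm FO}=1$ and $Y_\infty J_*=\tau_*$.

For the other extreme, take $E=\sin^2(\tau+\theta)$ below $\tau_1$ and $Y=E=1/2$ above it. The corner can be rounded with arbitrarily small effect. Then $\rho=\tan(\tau+\theta)$ below $\tau_1$, so $R_\infty=\cot\theta+\tan\theta$, which saturates Eq. 12. Here $\tau_{\rm FO}=\pi/4+1/2-\theta+\frac12\tan\theta$, which approaches the upper limit in Eq. 13 as $\theta\to0$.

### 3.1 A Detour Into Resonances, Thresholds and Coannihilations

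These three situations are the well-known exceptions to the simplest relic calculation [12]. Consider species of mass $\mu_am$ and degeneracy $g_a$, with $1\le\mu_a\le1+\Delta$, in equilibrium with one another in the standard radiation era.

With Maxwell–Boltzmann statistics and any temperature-independent cross sections, the relativistic thermal average has the form [3,13]

$$n_{\rm eq}^2\langle\sigma_{\rm eff}v\rangle=T\int_{y\ge2}K_1(xy)\,d\omega(y).$$

Here $y$ is the center-of-mass energy in units of $m$, and $\omega$ is a positive measure independent of $T$. It follows that

$$fE^2\propto x^3\!\int K_1(xy)\,d\omega,\qquad E\propto x^2\sum_ag_a\mu_a^2K_2(\mu_ax),\qquad-\frac{dE}{dx}\propto x^2\sum_ag_a\mu_a^3K_1(\mu_ax).$$

Combining these,

$$(\sqrt E)'\propto\frac{\big[\sum_ag_a\mu_a^3K_1(\mu_ax)\big]\big[\sum_ag_a\mu_a^2K_2(\mu_ax)\big]^{1/2}}{\int K_1(xy)\,d\omega}.$$

The recurrence relations and $K_{p-1}<K_p$ give $-d\ln K_p(z)/dz\le1+p/z$ for $p=1,2$. Since $\sqrt z\,e^zK_1(z)$ decreases, we also have $-d\ln K_1/dz\ge1+1/(2z)$. Thus

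$$\frac{d}{dx}\ln(\sqrt E)'\ge2+\frac1{2x}-\frac32(1+\Delta)-\frac2x=\frac12\left(1-3\Delta-\frac3x\right). \tag{15}$$

As $\tau$ decreases with $x$, $\sqrt E$ is concave in $\tau$ wherever the right side is non-negative.

Eqs. 13 and 14 therefore hold for *every* such set of cross sections with $\Delta<1/3$, where $\tau_i$ is evaluated at $x_i=3/(1-3\Delta)$. This is $x_i=3$ for a single species, and $x_i=7.5$ for mass splittings of up to 20%. The number, position and width of resonances and thresholds play no role.

### 3.2 Case Example – A Single Partial Wave

For a specific cross section the range is far narrower. Take $\langle\sigma v\rangle=\sigma_0x^{-n}$ with $0\le n\le2$, $E=Ax^{3/2}e^{-x}$, $x_i=2$ and $x_*\ge15$. With $\beta=n+1/2$,

$$\tau=\lambda A\sigma_0e^{-x}U,\qquad U=\int_0^\infty\frac{e^{-t}\,dt}{(x+t)^\beta},\qquad-\frac{d\ell}{dx}=1+q,\qquad q=-\frac{U_x}{U}, \tag{16}$$

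where a subscript $x$ denotes a derivative.

The quantity $-2V$ is the Schwarzian derivative of $J$ with respect to $\ell$. Its chain rule, with $J\propto x^{-n-1}$, gives

$$(1+q)^2\,V=\frac{n(n+2)}{4x^2}+\frac{q_{xx}}{2(1+q)}-\frac{3q_x^2}{4(1+q)^2}. \tag{17}$$

To control $q$, note that

$$\frac1{1+q}=x^\beta U=\frac1{\Gamma(\beta)}\int_0^\infty\frac{x}{x+t}\,t^{\beta-1}e^{-t}\,dt.$$

A positive mixture of the functions $x/(x+t)$ is a complete Bernstein function. Its reciprocal is therefore a constant plus $\int_0^\infty d\mu(t)/(x+t)$, for some positive measure $\mu$ (Theorem 7.3 of Ref. [14]). The large-$x$ limit shows that $q=\int d\mu/(x+t)$, with total mass $\beta$.

Hence $0\le q_{xx}\le2\beta/x^3$, and the Cauchy–Schwarz inequality gives $2q_x^2\le q\,q_{xx}$. Eq. 17 now implies

$$0\le V\le\bar V(x)\equiv\frac{n(n+2)}{4x^2}+\frac{n+1/2}{x^3}.$$

Also $\kappa=(q+3/2x)/[2(1+q)]>0$, so both Eq. 10 and Eq. 11 apply.

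Choose $\tau_c=12$, so that $\delta<1.2\times10^{-10}$. Since $|d\ell/dx|\ge1$, the region $\tau\le12$ has $x>x_*-2.4$. We may thus take $\nu^2=\bar V(x_*-2.4)<0.02$, for which

$$\ln(\tau_*/\tau_\nu)=\tfrac13\zeta(3)\nu^2+\tfrac15\zeta(5)\nu^4+\cdots\le0.41\,\nu^2.$$

The exact abundance is therefore $Y_\infty=(n+1)x_{\rm FO}^{n+1}/(\lambda\sigma_0)$, where

$$-\delta\le x_{\rm FO}-x_*\le0.41\,\bar V(x_*-2.4)+\delta. \tag{18}$$

For $s$-wave annihilation this says that

$$\boxed{\;Y_\infty\simeq\frac{x_*}{\lambda\sigma_0},\qquad\sqrt\pi\,\lambda A\sigma_0\,{\rm erfc}\sqrt{x_*}=2e^{-\gamma},\;} \tag{19}$$

with a relative error below $2\times10^{-6}$ whenever $x_*\ge20$. By comparison, Eq. 2 with $c=0.5$ places freeze-out at $\tau<0.8$, outside the range allowed by Eq. 13.

## 4. A Two-Sided Formula for the Relic Abundance

To obtain high precision for general models, we replace the sharp cutoff in Eq. 2 with a smooth one. Concavity of $\sqrt E$ is no longer assumed. For $0\le\nu\le1/2$, take

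$$u=\frac{2^\nu\tau^{1-\nu}K_{1-\nu}(\tau)}{\Gamma(1-\nu)},\qquad w=-u'=\frac{2^\nu\tau^{1-\nu}K_\nu(\tau)}{\Gamma(1-\nu)}. \tag{20}$$

These satisfy $u(0)=1$, $0\le w\le u$ and $w'=(1-2\nu)w/\tau-u$.

The term in Eq. 7 that contains the unknown solution can be bounded without solving for it. Eq. 5 gives $\rho'=(1-2\kappa)\rho/\tau+\rho^2-1$. The residual $r=\rho u-w$ then obeys

$$\tau r'=(1-2\kappa+\tau\rho)\,r-2(\kappa-\nu)\,w.$$

Using $j'=2\kappa/E$, we find

$$r^2-2E\,(jr^2)'=-(3-4\kappa+4\tau\rho)\,r^2+8(\kappa-\nu)\,wr\le\frac{16(\kappa-\nu)^2w^2}{3-4\kappa}. \tag{21}$$

The last step uses $\rho\ge0$ and $3-4\kappa\ge1$, and maximizes over $r$.

Now divide by $E$ and integrate. The endpoint $\tau\to0$ contributes with a favorable sign, and at the other endpoint $|r_i|\le u_i$. Substituting into Eq. 7, we arrive at

$$\boxed{\;F_\nu-D_\nu-\xi\le\frac1{Y_\infty}\le F_\nu+\xi,\;} \tag{22}$$

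where

$$F_\nu=\int_{x_i}^\infty f\,(u^2+w^2)\,dx,\qquad D_\nu=\int_{x_i}^\infty f\,\frac{16(\kappa-\nu)^2}{3-4\kappa}\,w^2\,dx. \tag{23}$$

The initial condition enters only through $\xi=2j_iu_i^2$. Since $K_{1-\nu}\le K_{3/2}$, we have $\xi\le18\tau_i^2e^{-2\tau_i}J_*$, which is negligible for a WIMP.

Eq. 22 allows for a varying $g_\star$, a non-standard expansion rate and temperature-dependent cross sections. From here on I choose $\nu=\kappa_*$ and write $L=\ln(\tau/\tau_*)$. The width $D_\nu$ is then quadratic in the *variation* of $\kappa$ during freeze-out.

We will need the integral [9]

$$\int_0^\infty\tau^{z-1}K_\nu^2\,d\tau=\frac{2^{z-3}\,\Gamma(\frac z2+\nu)\,\Gamma(\frac z2)^2\,\Gamma(\frac z2-\nu)}{\Gamma(z)},\qquad z>2|\nu|. \tag{24}$$

### 4.1 Case Example – Mixed $s$- and $p$-Wave Annihilation

Consider the cross section of Ref. [1], $\langle\sigma v\rangle=a+6b/x$, with $a,b\ge0$. As before, $E=Ax^{3/2}e^{-x}$, $x_i=2$ and $x_*\ge15$.

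Now $U$ is a positive combination of the integrals in Eq. 16 with $\beta=1/2$ and $3/2$. Let an overbar denote the average over $t$ and $\beta$, weighted by the integrand of $U$, and set $y=\beta/(x+t)\le3/(2x)$. Then $q=\bar y$, and

$$0\le-q_x=\overline{y^2}+\overline{y/(x+t)}-q^2\le q\left(\frac5{2x}-q\right)\le\frac{25}{16x^2}.$$

From $1-2\kappa=(1-\frac3{2x})/(1+q)$ we obtain $0\le\kappa\le3/(2x)$ and $0\le-\kappa_x\le49/(32x^2)$. Since $|x-x_*|\le|L|$, it follows that $\nu\le0.1$ and

$$|\kappa-\nu|\le\eta\,|L|\,\frac{x_*}{x},\qquad\eta=\frac{49}{32x_*^2}. \tag{25}$$

Write $f\,|dx|=j\,dL$ and split $D_\nu$ at $L=0$.

**Late times ($L<0$).** Here $x>x_*$, $\kappa\le\nu$ and $j\le j_*$. Put $p=1-2\nu$, and let $\psi$ and $\psi_1$ be the digamma and trigamma functions. Eq. 24 and its first two derivatives show that the measure $w^2dL$ on the whole line has mass $1/(2p)$, with

$$\text{mean}=-\frac1p+\Big[\psi(1-\nu)-\tfrac12\psi(1)-\tfrac12\psi(p)\Big],$$

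$$\text{variance}=\frac1{p^2}+\Big[\tfrac14\psi_1(1)+\tfrac12\psi_1(1-\nu)-\tfrac34\psi_1(p)\Big].$$

The first bracket is non-negative because $\psi$ is concave, and it is at most $\frac12[\psi(1+p)-\psi(p)]=1/(2p)$. The second is non-positive because $\psi_1$ decreases. Hence $\int L^2w^2dL\le p^{-3}$, and this region contributes at most

$$\frac{16\,\eta^2j_*}{(3-4\nu)\,p^3}\le12.02\,\eta^2j_*.$$

**Early times ($L>0$).** Here $j\le j_*e^L$ and $(x_*/x)^2\le(1+L/2)^2\le e^L$. Also, $K_\nu\le K_{1/2}$ gives $w^2\le2\tau e^{-2\tau}$. Using $L^2e^L\le(e^L-1)^2$, the contribution is at most

$$\frac{32\,\eta^2j_*}{\tau_*^3}\int_{\tau_*}^\infty(\tau-\tau_*)^2\,\tau e^{-2\tau}d\tau=\frac{(8\tau_*+12)\,e^{-2\tau_*}}{\tau_*^3}\,\eta^2j_*\le1.58\,\eta^2j_*.$$

Finally, $j_*=f_*/(1+q_*)\le2J_*/x_*$, so $D_\nu\le63.8\,J_*/x_*^5$. Since $\tau_i\ge e^{x_*-2}$, the full width of the interval in Eq. 22 satisfies

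$$D_\nu+2\xi\le\frac{64}{x_*^5}\,J_*. \tag{26}$$

For every ratio $b/a$, this is at most $2\times10^{-5}J_*$ at $x_*=20$ and $7\times10^{-6}J_*$ at $x_*=25$.

### 4.2 A Closed Form

The integral $F_\nu$ can be evaluated to the same order as $D_\nu$. Consider a family of models, labeled by $\epsilon\to0$, with $\kappa\ge0$ and with $\nu=\kappa_*$ bounded away from $1/2$. Suppose that the range $|L|\le c_0/\epsilon$ lies below $\tau_i$, and that within it

$$|d^k\kappa/d\ell^k|\le C\epsilon^{k+1},\qquad k=1,2,3, \tag{27}$$

for fixed positive constants $c_0$ and $C$.

This covers $\langle\sigma v\rangle=\sigma_0x^{-n}e^{-\alpha x}$, for fixed $\alpha\ge0$ and $n\ge-2$, with $\epsilon=1/x_*$. Indeed, replacing $e^{-t}$ by $e^{-(1+\alpha)t}$ in $U$ gives $-d\ell/dx=1+\alpha+q$ and $1-2\kappa=(1-\frac3{2x})/(1+\alpha+q)$. Here $q\ge-3/(2x)$, and the $k$th derivative of $q$ is $O(x^{-k-1})$.

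Within the range of Eq. 27, Taylor's theorem gives

$$j=j_*e^{2\nu L}\left[1+\dot\kappa_*L^2+\tfrac13\ddot\kappa_*L^3+O(\epsilon^4L^4)\right].$$

Outside it, $j\le j_*\max(1,e^L)$.

Let $\Theta$ be the step function. Both $w^2$ and $u^2+w^2-\Theta(-L)$ are $O(\tau^{2-4\nu}L^2)$ at small $\tau$ and $O(\tau e^{-2\tau})$ at large $\tau$. The outer regions therefore contribute to $D_\nu/j_*$ and $(F_\nu-J_*)/j_*$ only terms exponentially small in $1/\epsilon$. In particular, $D_\nu=O(\epsilon^4j_*)$.

The remaining integrals are derivatives of a single function, which follows from Eq. 24:

$$B(z)\equiv\int e^{2zL}\big[u^2+w^2-\Theta(-L)\big]dL=\frac1{2z}\left[\frac{e^{2\gamma z}\,\Gamma(1+z)\,\Gamma(1+z-2\nu)\,\Gamma(1+z-\nu)^2}{\Gamma(1-\nu)^2\,\Gamma(1+2z-2\nu)}-1\right].$$

The singularity at $z=0$ is removable. Eq. 22 now becomes

$$\boxed{\;\frac1{Y_\infty}=J_*+j_*\left[B(\nu)+\frac{\dot\kappa_*}{4}B^{(2)}(\nu)+\frac{\ddot\kappa_*}{24}B^{(3)}(\nu)+O(\epsilon^4)\right].\;} \tag{28}$$

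Since $j_*\le J_*$, the relative error is $O(x_*^{-4})$ for a cross section that is exponentially suppressed by a resonance or threshold ($\alpha>0$).

For power laws, both $\nu$ and $j_*/J_*$ are $O(\epsilon)$, and the result simplifies. With $h=z-\nu$, the Taylor series of $\ln\Gamma$ gives, through third order in $h$ and $\nu$,

$$B=-\tfrac13\zeta(3)\,(\nu^2+2h\nu-2h^2)+\tfrac32\zeta(4)\,h^2(\nu-h)+\cdots.$$

The terms of Eq. 28 then assemble into $V$ and its derivative:

$$\frac1{Y_\infty}=J_*+j_*\left[-\frac{\zeta(3)}3V_*+\frac{\pi^4}{240}\dot V_*+O(\epsilon^4)\right]. \tag{29}$$

For a single partial wave, let $N=n(n+2)$. Eqs. 16 and 17 give

$$V=\frac N{4x^2}+\frac{\beta(2-N)}{2x^3}+O(x^{-4}),\qquad\dot V=\frac N{2x^3}+O(x^{-4}),\qquad\frac jJ=\frac{n+1}x\Big(1-\frac\beta x\Big)+O(x^{-3}).$$

Consequently,

$$Y_\infty=\frac{(n+1)x_*^{n+1}}{\lambda\sigma_0}\left\{1+\frac{(n+1)N\zeta(3)}{12\,x_*^3}+\frac{n+1}{x_*^4}\left[\frac{\beta(4-3N)\zeta(3)}{12}-\frac{\pi^4N}{480}\right]+O(x_*^{-5})\right\}, \tag{30}$$

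where $x_*$ is fixed through the incomplete gamma function by $\lambda A\sigma_0\,\Gamma(\frac12-n,x_*)=2e^{-\gamma}$.

The orders reached in Ref. [8] are thus absorbed entirely into $x_*$, and the two displayed corrections go beyond them. As a check, Eq. 30 gives $x_{\rm FO}-x_*\simeq\zeta(3)/(6x_*^3)$ for $n=0$ and $\zeta(3)/(4x_*^2)$ for $n=1$. At large $x_*$, both lie just below the upper limit of Eq. 18, which was derived by a different method.

## 5. Summary and Outlook

Once time is measured by the annihilation optical depth, the freeze-out approximation needs no fitted constant. Starting the annihilation integral at $\tau=2e^{-\gamma}$ gives an estimate from which the true abundance differs by between $-2.7\%$ and $+12.3\%$, for every cross section covered by Sec. 3.1. For the constant $s$-wave cross section of Sec. 3.2, the difference is below two parts per million at $x_*\ge20$. For other models, Eq. 22 supplies the abundance together with a guaranteed error bar.

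All of these statements concern Eq. 1, and all were obtained analytically. The physical inputs to that equation carry larger uncertainties of their own, particularly near narrow resonances, where kinetic equilibrium can fail [6,15]. Whether comparable bounds hold for the momentum-dependent Boltzmann equation is a question I leave open.
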